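\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{{\bf Proof:}}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Db}{\overline{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Graphical Condensation for Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuo's graphical condensation is a quadratic relation among numbers of perfect
matchings, for a plane graph with four marked vertices on a face. We determine
exactly when this relation and its Pfaffian generalizations hold for all edge
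weights. The graph need not be planar or bipartite, and any number of vertices
may be marked. The relations hold if and only if the graph, after certain
explicit reductions, has a Pfaffian orientation compatible with the marked
vertices. The result is also a two paths theorem for perfect matchings, of a
kind previously known for bipartite graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $M(G)$ for the number of perfect matchings of a graph $G$.
Kuo~\cite{kuo04} proved that
\begin{equation}\label{eq:kuo}
\begin{split}
M(G)M(G-\{a,b,c,d\})={}&M(G-\{a,b\})M(G-\{c,d\})\\
&+M(G-\{a,d\})M(G-\{b,c\})
\end{split}
\end{equation}
when $G$ is a plane bipartite graph with color classes of equal size, and
$a,b,c,d$ lie in this order around a face and alternate in color. The
hypothesis about the face is not necessary. Take the $2\times2\times3$ grid
graph, and let $a,b,c,d$ be its middle layer. No drawing puts these vertices on
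a face, yet (\ref{eq:kuo}) holds: $32\cdot4=8\cdot8+8\cdot8$.

The relation was extended to non-bipartite plane graphs in~\cite{yyz,kuo06}, and
to any number of vertices on a face by Ciucu~\cite{ciucu}. The same relations
are known in complexity theory as the matchgate identities~\cite{cg}.
Fulmek~\cite{fulmek} and Speyer~\cite{speyer} derived them from Kasteleyn's
method: if signs can be chosen so that every count is a Pfaffian or a
determinant, then condensation follows from a classical identity.

This article proves the converse for all graphs. After reductions that remove
the parts of the graph on which the relations put no constraint, such a choice
of signs is the {\it only\/} way in which condensation can hold for all weights
(Theorem~\ref{thm:main}).

The closest earlier result is due to Giannopoulou and Wiederrecht~\cite{gw}.
They showed that a non-Pfaffian brace (a well-connected bipartite graph) has two
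crossing alternating paths over each of its 4-cycles. With the structure theorem
of~\cite{rst,mcc}, this gave a bipartite analogue of the two paths
theorem~\cite{sey,tho}, and a polynomial algorithm. Their argument rests on
$K_{3,3}$ being the only bipartite obstruction to a Pfaffian orientation.
General graphs have infinitely many minimal obstructions~\cite{nt}, and we shall
see that they also require a new reduction. For spin models, van Engelenburg,
Heeney and Lis~\cite{ehl} recently showed that Pfaffian relations force
planarity, up to local moves.

Our proof is algebraic. We collect the matchings of the wrong sign into a vector
of polynomials over $\F_2$, and read the condensation relations modulo 4. They
say that this vector is a combination of derivatives of a Pfaffian, with
rational coefficients. The main work is to show that the coefficients can be
taken to be polynomials, and their degrees then tell us which edges to reverse.
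Counting matchings modulo a power of 2 was used for disjoint paths
in~\cite{bh,hn}, and a polynomial of wrong signs is used by Pant and
Singh~\cite{ps} to recognize Pfaffian graphs in randomized polynomial time. We
do not classify the non-bipartite Pfaffian graphs themselves, which remains an
open problem.

\section{Enumerative Relations Among Matchings of Arbitrary Graphs}
\label{sec:relations}

We begin with notation. A {\it network\/} is a finite simple graph $G=(V,E)$
with a linearly ordered set $T$ of $n$ {\it legs}. A leg $t$ is a half-edge
attached to a vertex $v(t)$, and several legs may share a vertex. A
{\it matching\/} is a set of edges and legs that covers each vertex exactly
once. (A {\it perfect matching\/} of a subgraph uses no legs.) Edges have
indeterminate weights $x_e$, and legs have weight 1. Let $W_S$ be the total
weight of the matchings whose set of legs is $S$. Using a leg thus amounts to
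deleting a marked vertex. We assume that $G$ has a matching, since otherwise
every $W_S$ is zero.

The {\it condensation relations\/} are
\begin{equation}\label{eq:rel}
\sum_{i=1}^m(-1)^i\,W_{S\sd u_i}W_{S'\sd u_i}=0,
\qquad\text{where }S\sd S'=\{u_1<\dots<u_m\},
\end{equation}
for all $S,S'\subseteq T$. For $T=\{a<b<c<d\}$, $S=\{a\}$ and $S'=\{b,c,d\}$,
this reads
\[ W_\emptyset W_{abcd}+W_{ac}W_{bd}=W_{ab}W_{cd}+W_{ad}W_{bc}. \]
All four relations in Section~2 of~\cite{kuo04} are cases of (\ref{eq:rel}).
When $W_\emptyset\neq0$, the system (\ref{eq:rel}) is equivalent to Ciucu's
formula $W_\emptyset^{k-1}W_S=\Pf(W_{tt'})_{t<t'\in S}$ for all $k\ge1$ and all
sets $S$ of size $2k$.

The symmetric difference of two matchings consists of cycles and of paths from
leg to leg, which we call {\it strands}. A {\it cross\/} is a pair of matchings
with strands from $a$ to $c$ and from $b$ to $d$, for some legs $a<b<c<d$.

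Regard each leg $t$ as an edge from $v(t)$ to a new vertex $t$, and list $V$
before $T$. An orientation of the edges and legs gives a skew-symmetric matrix
$K$ indexed by $V\cup T$. A matching with legs $S$ is a term of
$\Pf K[V\cup S]$, and so has a sign. The network is {\it Kasteleyn\/} if some
orientation gives all matchings the same sign. We shall use the classical fact
that the Pfaffians $\Pf K[V\cup S]$ of any skew-symmetric matrix satisfy
(\ref{eq:rel}), where Pfaffians of odd order are zero~\cite{dw,knuth}.

In Section~\ref{sec:core} we reduce every network, by explicit moves, to a
network called a {\it core}.

\begin{theorem}[Condensation Theorem]\label{thm:main}
For any network $G$, the following are equivalent.
\begin{enumerate}
\item The condensation relations hold for all edge weights.
\item $G$ has no cross.
\item Some core of $G$ is Kasteleyn.
\item Every core of $G$ is Kasteleyn.
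\end{enumerate}
\end{theorem}

The equivalence of the first two statements is the superposition argument
of~\cite{kuo04,ciucu}. The difficult implication is from the second to the
fourth.

\begin{proposition}\label{prop:cross}
If $G$ has no cross, then all the relations (\ref{eq:rel}) hold. If $G$ has a
cross, then a relation with $m=4$ fails. If $G$ is also bipartite, that relation
fails for every choice of positive weights.
\end{proposition}

\begin{proof}
The left side of (\ref{eq:rel}) is a signed sum over triples $(i,M,M')$, where
$M$ has legs $S\sd u_i$ and $M'$ has legs $S'\sd u_i$. Let the strand at $u_i$
end at $u_j$. Exchanging $M$ and $M'$ along it, and replacing $i$ by $j$, is a
weight-preserving involution. If no strands cross, then $i-j$ is odd, and the
terms cancel.

Now let $M,M'$ be a cross. By switching $M$ along the two crossing strands only,
we may assume that there are no other strands. Call their ends
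$u_1<\dots<u_4$, and choose $S,S'$ so that $(1,M,M')$ is a triple. Only triples
with strands $u_1u_3$ and $u_2u_4$ survive the cancellation. In these, $u_1$ and
$u_3$ lie in the same matching exactly when their strand has an even number of
vertices. So the parity of this number determines the parity of $i$. Since the
weight of a triple determines its strands, the weight of $(1,M,M')$ has a
nonzero coefficient. In a bipartite graph the parity is fixed by the colors of
$v(u_1)$ and $v(u_3)$, so all surviving terms have the same sign.
\end{proof}

\section{The Core of a Network}\label{sec:core}

\subsection{Reduced Networks}

For $Z\subseteq V$, an {\it inner component\/} of $G-Z$ is a component without
legs. We call $G$ {\it reduced\/} if the following holds for every $Z$ and every
inner component $Y$ of $G-Z$: the number of odd inner components other than $Y$
is at most $|Z|-4$ if $|Y|\ge2$, and at most $|Z|-3$ if $|Y|=1$.

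The {\it deficiency\/} of a component is the least number of its vertices left
uncovered by a set of disjoint edges in it.

\begin{lemma}\label{lem:def}
Let $G$ be reduced, and let a family of inner components of $G-Z$ have total
deficiency $\Delta$.
\begin{enumerate}
\item[(a)] If $\Delta\ge1$, then $|Z|-\Delta\ge2$.
\item[(b)] If some inner component outside the family has at least two vertices,
then $|Z|-\Delta\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Tutte--Berge formula~\cite{lp}, we can delete a set $X$ from the members
of the family so as to leave $\Delta+|X|$ odd components. Apply the definition
to $Z\cup X$.
\end{proof}

A matching {\it closes\/} a set $\Omega\subseteq V$ if it contains a perfect
matching of $G[\Omega]$. The {\it ports\/} of $\Omega$ are its legs and the
edges leaving it. Our first move takes priority over the others.

\medskip\noindent{\bf Move 0.} If every matching closes a nonempty set $\Omega$,
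delete $\Omega$ and its ports.
\medskip

For a set $Z$, let $\cO$ be the family of odd inner components of $G-Z$, let
$r=|Z|-|\cO|$, and let $\Omega$ be the union of $Z$ and the members of $\cO$.
A matching joins each member of $\cO$ to $Z$. It therefore uses at most $r$
ports, and the number it uses has the parity of $r$.

\medskip\noindent{\bf Move 1.} Suppose $r=1$ and $\cO\ne\emptyset$. Shrink
$\Omega$ to a vertex. Keep just those ports whose end $z$ in $\Omega$ leaves a
perfect matching in $G[\Omega-z]$, and merge parallel edges.

\medskip\noindent{\bf Move 2.} Suppose $r=2$ and some member of $\cO$ is not a
single vertex. Shrink each $Y\in\cO$ to a vertex, adjacent to those $z\in Z$ for
which $G[Y+z]$ has a perfect matching. If $G[\Omega]$ had a perfect matching,
also make $Z$ a clique.

\medskip\noindent{\bf Move 3.} Suppose $r\le3$ and some inner component $Y$ has
a perfect matching. Delete $Y$, and join $z,z'\in Z$ whenever $G[Y+z+z']$ had a
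perfect matching.
\medskip

Move 1 is a tight cut contraction~\cite{lov}. Each move lowers $|V|$.

\begin{lemma}\label{lem:moves}
If no move applies, then $G$ is reduced. No move changes whether $G$ has a
cross.
\end{lemma}

\begin{proof}
Suppose that $Z$ and $Y$ violate the definition. If $Y$ is odd, then Move 0, 1
or 2 applies. If $Y$ is even, then $r\le3$. Either $Y$ has a perfect matching
and Move 3 applies, or Tutte's theorem enlarges $Z$ to a set with $r\le1$ and
$\cO\neq\emptyset$.

The second claim is clear for Move 0. For Move 3, include $Y$ in $\Omega$. We
first check that the same sets of ports can be used before and after a move.
This is immediate for Move 1, and for pairs of ports in Move 2. In Move 2 some
matching uses two ports, as Move 0 does not apply. Hence the shrunken vertices
can be matched into $Z$, and the new $\Omega$ has a perfect matching exactly
when the old one did. In Move 3, an old matching joins $Y$ to zero or two
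vertices of $Z$, and a new matching has at most one edge inside $Z$. These
possibilities correspond.

It remains to compare how the paths of $M\sd M'$ inside $\Omega$ pair off the
ports. If at most two ports lie in $M\sd M'$, there is only one pairing. This
settles Move 1. In Move 2 we may assume that both matchings use two ports. Then
each has exactly one edge leaving each $Y\in\cO$, so shrinking $Y$ does not
change the pairing. In Move 3 we may assume that $M$ uses at least two ports.
Then $M$ closes $Y$ and has no edge inside $Z$. If $M'$ joins $Y$ to $z$ and
$z'$, the alternating path that enters $Y$ from $z$ must leave it at $z'$. So it
acts just as the edge $zz'$ does.
\end{proof}

\subsection{Pockets}

Let $G$ be reduced. A {\it pocket\/} is a nonempty independent set $U$ of
vertices without legs such that $|N(U)|=|U|+2$, where $N(U)$ is the set of
neighbors of $U$. We call $N(U)$ the {\it rim}. The pocket is {\it capped\/} if
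its rim contains an edge. A matching closes $U\cup N(U)$ exactly when it uses
such an edge.

By Lemma~\ref{lem:def}(a) and Hall's theorem, $U$ can be matched onto its rim
minus any two vertices. So the argument for Move 2 shows that we may add or
delete edges inside a rim without changing whether there is a cross, provided
that the pocket is capped before and after.

\begin{lemma}\label{lem:pockets}
Two distinct maximal pockets $U,U'$ are disjoint, and their rims share at most
one vertex. If an edge joins $U$ to $U'$, their rims are disjoint.
\end{lemma}

\begin{proof}
Let $Z,Z'$ be the rims, and put $\theta=|Z\cap Z'|-|U\cap U'|$. If $U$ meets
$U'$, then $\theta\ge2$ by Lemma~\ref{lem:def}(a). The components of
$G[U\cup U']$ are inner components of $G-Z_0$, where
$Z_0=(Z\cup Z')\setminus(U\cup U')$. The size of $Z_0$ exceeds the number of
one-vertex components by $|Z\cup Z'|-|U\cup U'|=4-\theta$. If an edge joins $U$
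to $U'$, then $\theta\le0$ by Lemma~\ref{lem:def}(b). Otherwise $\theta\le2$ by
part (a), and $\theta=2$ would make $U\cup U'$ a pocket.
\end{proof}

A {\it core\/} of a network is the result of the following three steps.
\begin{enumerate}
\item Apply Moves 0--3 as long as possible.
\item While the rim of some capped pocket is not a clique, add a missing edge
to it.
\item For each maximal capped pocket $U$ of the resulting network, choose a
matching of that network which does not close $U\cup N(U)$. Let $z_U,z'_U$ be
the two rim vertices that it does not match into $U$. Then delete all edges
inside these rims except the edges $z_Uz'_U$.
\end{enumerate}

The matchings in Step 3 exist because Move 0 does not apply after Step 1, and
adding edges cannot make it apply. Adding an edge also keeps a network reduced.
Indeed, take a violation $Z,Y$ and remove the edge again. An odd component that
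splits still leaves an odd component. If $Y$ splits, then either one part has at
least two vertices, or both are single vertices and one of them is an extra odd
component. In each case a violation remains.

After Step 2, no edge joins a maximal capped pocket $U$ to another maximal
pocket $U'$. For its end in $U'$ would lie in the clique $N(U)$, so the rims
would meet, contrary to Lemma~\ref{lem:pockets}. Thus
\begin{equation}\label{eq:apart}
U\cap(U'\cup N(U'))=\emptyset\quad\text{and}\quad N(U)\cap U'=\emptyset .
\end{equation}
So the deletions in Step 3 do not interfere with each other. We conclude that
{\it a network has a cross if and only if any given core of it does.}

\section{Proof of the Condensation Theorem}\label{sec:proof}

Write the sign of a matching as $(-1)^{s(M)}$, with $s(M)\in\F_2$. We shall
often use the fact that, when $M$ closes $\Omega$, the value $s(M)$ is a
function of the part of $M$ inside $\Omega$ plus a function of the part outside.
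Theorem~\ref{thm:main} rests on the following statement, whose proof occupies
Sections~\ref{sec:mod2}--\ref{sec:signs}.

\begin{proposition}\label{prop:signs}
Let $G$ be a reduced network with no cross. Then there are an orientation, a
constant $s_0$, and functions $s_U$ such that every matching satisfies
\begin{equation}\label{eq:signs}
s(M)=s_0+\sum_U s_U(M_U).
\end{equation}
The sum is over the maximal pockets $U$ for which $M$ closes $U\cup N(U)$, and
$M_U$ is the part of $M$ inside that set.
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Statements 1 and 2 are equivalent by Proposition~\ref{prop:cross}, and 4 implies
3. A Kasteleyn core satisfies (\ref{eq:rel}) by the Pfaffian identity. So it has
no cross, and neither does $G$. Thus 3 implies 2.

Assume 2, and apply Proposition~\ref{prop:signs} to the network obtained after
Step 2. Only capped pockets occur in (\ref{eq:signs}). Fix a maximal one, $U$,
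and let $\mu,\mu'$ be two ways to match $U$ onto $N(U)-z_U-z'_U$. By
(\ref{eq:apart}), exchanging $\mu$ for $\mu'$ in a matching does not change the
terms of (\ref{eq:signs}) that belong to other pockets. In the matching chosen
in Step 3 the term for $U$ is absent, so there the exchange does not change the
sign. Hence it changes the sign of no matching.

It follows that $s_U(M_U)$ has the same value for all matchings $M$ that contain
$z_Uz'_U$. Reverse this edge if the value is 1. Once this is done for each $U$,
every matching of the core has $s(M)=s_0$.\hfill\rule{2mm}{2mm}

\section{Matchings Modulo 2}\label{sec:mod2}

From now until Section~\ref{sec:apps}, $G$ is reduced and has no cross. For the
commutative algebra that we use, see~\cite{eis}.

Let $R=\F_2[x_e:e\in E]$, and let $\Lambda=\bigoplus\Lambda^j$ be the exterior
algebra over $R$ on generators $e_t$, $t\in T$. It is commutative, with basis
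$e_S=\prod_{t\in S}e_t$. For any alternating matrix $K$ indexed by a set
$I\cup T$, put
\[ f(K)=\sum_{S\subseteq T}\Pf K[I\cup S]\;e_S . \]
Let $\partial_{uv}f(K)$ be the derivative with respect to the entry
$K_{uv}=K_{vu}$. Let $D(K)$ be the module spanned by $f(K)$ and all the
$\partial_{uv}f(K)$, including those at zero entries. Let $C(K)$ be the cokernel
of the $I\times(I\cup T)$ submatrix. A {\it kernel vector\/} is a vector $y$
indexed by $I$ with $(Ky)_v=0$ for all $v\in I\cup T$. Kernel vectors over an
algebra $A$ are the same as homomorphisms $C(K)\to A$.

Now let $K$ be the matrix of $G$ modulo 2, with $I=V$, and write $f,D,C$ for
short. Then $f=\sum W_Se_S$, and kernel vectors vanish at all vertices with
legs. Let $J$ be the ideal generated by the coefficients of $f$. Let $\Db$
consist of the elements of $\Lambda$ that have a nonzero multiple in $D$. For a
prime $\p$ of $R$ with residue field $k$, the {\it corank\/} $d$ of $\p$ is the
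dimension of the space of kernel vectors over $k$.

\begin{lemma}\label{lem:normal}
We have $J\subseteq\p$ if and only if $d\ge1$. Over $R_\p$, after a linear
automorphism of $\Lambda_\p$, the following hold. Here $a,a_1,a_2\in\Lambda^1$,
and these elements and the scalar $\alpha$ vanish modulo $\p$.
\begin{itemize}
\item If $d=0$, then $f=1$ and $D=\Db=\Lambda^0+\Lambda^2$.
\item If $d=1$, then $f=a$, $D=\Lambda^1+a\Lambda^2$, and $C\cong R_\p/J_\p$.
\item If $d=2$, then $f=\alpha+a_1a_2$ and
$D=\Lambda^0+a_1\Lambda^1+a_2\Lambda^1+f\Lambda^2$. Moreover, $C$ is the
quotient of $R_\p^2$ by $\alpha R_\p^2$ and the columns of the matrix with rows
$a_1,a_2$.
\end{itemize}
\end{lemma}

\begin{proof}
We use three operations on $K$. None of them changes $C$.

(i) If $K_{ij}$ is a unit with $i,j\in I$, pass to the Schur complement $K'$ of
this $2\times2$ block. Then $f(K)=K_{ij}f(K')$. First-order variations of $K$
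induce all first-order variations of $K'$, so $D$ is unchanged.

(ii) Adding an alternating matrix $A$ to the block $K[T]$ multiplies $f$ and $D$
by the unit $\prod_{t<t'}(1+A_{tt'}e_te_{t'})$.

(iii) Move an index $t\in T$ into $I$, and put in its place a new index $t'$
whose only nonzero entry is $K'_{tt'}=1$. This replaces each $e_S$ by
$e_{S\sd t}$, and carries $D(K)$ into $D(K')$. Repeating the operation and
applying (i) to $t,t'$ restores $K$, so $D(K)$ is carried onto $D(K')$.

If $K_{it}$ is a unit with $i\in I$ and $t\in T$, then (iii) followed by (i)
shrinks $I$. We can therefore continue until the rows indexed by $I$ contain no
unit, and then $|I|=d$. Clear the block $K[T]$ by (ii), and read off the claims.
\end{proof}

Fix any orientation, and let $h\in\Lambda$ be the part of $f$ that comes from
the matchings with $s(M)=1$.

\begin{lemma}\label{lem:tangent}
We have $h\in\Db$.
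\end{lemma}

\begin{proof}
Over the integers, $W_S$ and $\Pf K[V\cup S]$ both satisfy (\ref{eq:rel}), and
they differ by twice the weight of the negative matchings. Comparing modulo 4,
we find that $g=h$ solves
\[ \sum_i\big(f_{S\sd u_i}\,g_{S'\sd u_i}+g_{S\sd u_i}\,f_{S'\sd u_i}\big)=0
\]
for all $S,S'$. So does every $g\in D$, by differentiating the Pfaffian
identity. All these vectors are supported on sets whose size has the parity of
$|V|$. We count such solutions over the fraction field of $R$.

Choose $S_0$ with $f_{S_0}\ne0$. For an even set $Q$ with $|Q|\ge4$ and
$t\in Q$, take $S=S_0\sd t$ and $S'=S\sd Q$. The equation expresses
$g_{S_0\sd Q}$ through the $g_{S_0\sd Q'}$ with $|Q'|<|Q|$. So the solutions
form a space of dimension at most $1+\binom n2$. This is the rank of $D$, by
Lemma~\ref{lem:normal} with $\p=0$.
\end{proof}

\section{Singular Weights}\label{sec:singular}

To clear the denominators in Lemma~\ref{lem:tangent}, we must understand the
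primes $\p\supseteq J$ of height at most 3. We write $P(Y)\in R$ for the
weighted sum of the perfect matchings of $G[Y]$, and use three counting rules.

\medskip\noindent{\bf Height rule.} Suppose that, modulo $\p$, some of the edge
variables satisfy a linear system of rank $\rho$, whose coefficients are
polynomials in $\ell$ auxiliary quantities. Suppose also that these quantities
can be varied in a $j$-parameter family over $k$. Then the intersection of $\p$
with the ring of those variables has height at least $\rho+j-\ell$. Indeed, if
there are $m$ variables, the transcendence degree of the variables and
quantities together is at least $m-\text{height}+j$, and at most $\ell+m-\rho$.
The heights found for disjoint sets of variables add up to at most the height of
$\p$.

\medskip\noindent{\bf Rank rule.} Let $y$ have support $Y$, and let
$Q\subseteq Y\cup N(Y)$. As a system in the edge variables, the equations
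$(Ky)_v=0$ for $v\in Q$ have rank $|Q|-c_0$, where $c_0$ components of $G[Y]$
lie in $Q$. Each such component gives the dependency $\sum y_v(Ky)_v=0$. The
remaining equations are triangular in the edges of a rooted forest.

\medskip\noindent{\bf Corank rule.} For any inner components $Y_i$ of $G-Z$, we
have $d\ge\sum\dim\ker K[Y_i]-|Z|$ over $k$, since the sums of vectors from
these kernels need only satisfy the equations at $Z$. Here $\dim\ker K[Y_i]$ is
at least the deficiency of $Y_i$, and it has the parity of $|Y_i|$.

\medskip
Given $\p\supseteq J$, let $Y$ be the support of a generic kernel vector $y$
over $k$. Let $Y_1,\dots,Y_c$ be the components of $G[Y]$, and let
$Z=N(Y)\setminus Y$. The $Y_i$ are inner components of $G-Z$, and
$P(Y_i)\in\p$. Let $\epsilon$ of them have perfect matchings.

\begin{lemma}\label{lem:types}
If $\p\supseteq J$ has height at most 3, then its height is 3 and $|Z|=c+3-d$.
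The $Y_i$ without perfect matchings are odd, and the variables of the edges not
meeting $Y$ are algebraically independent in $k$. Moreover, $\p$ has one of
three types:
\[ \text{\rm I. }\ d=1\text{ and $Y$ is a pocket};\qquad
\text{\rm II. }\ d=1,\ \epsilon=2;\qquad
\text{\rm III. }\ d\le2,\ \epsilon=3. \]
\end{lemma}

\begin{proof}
The polynomials $P(Y_i)$ have disjoint sets of variables, so $\epsilon\le3$. Let
$\Delta\ge c-\epsilon$ be the total deficiency of the $Y_i$. Apply the height
rule to the edges meeting $Y$, with $\rho=|Y|+|Z|-c$, $j=d$ and $\ell=|Y|$. It
gives
\[ 3\ \ge\ |Z|-c+d\ \ge\ |Z|-\Delta-\epsilon+d . \]
It suffices to show that both inequalities are equalities, and to find the type.

If $\epsilon=0$, then $|Z|-\Delta\ge2$ by Lemma~\ref{lem:def}(a). So we have
equality, with $d=1$. By Lemma~\ref{lem:def}(b) each $Y_i$ is a single vertex,
and $Y$ is a pocket. If $\epsilon\ge1$, then $|Z|-\Delta\ge4$, so
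$\epsilon\ge d+1$. When $\epsilon=d+1$ we have equality. The remaining case is
$\epsilon=3$, $d=1$. There the corank rule gives $|Z|-\Delta\ge5$, and again we
have equality.
\end{proof}

Call such a prime {\it simple\/} if $J_\p=\p R_\p$. Call it {\it triple\/} if
there are disjoint sets $S_1,S_2,S_3\subseteq V$ with $P(S_j)\in\p$, such that
every matching closes at least one of them. A prime of type III is triple. For
the odd components leave at most five vertices of $Z$ available, and an even
component that is not closed takes at least two.

\begin{lemma}\label{lem:nonsimple}
If $d=1$ and $\p$ is not simple, then $\p$ is of type I and is triple.
\end{lemma}

\begin{proof}
Since $\F_2$ is perfect, there is a derivation $\tau:R\to k$ that kills $J$ but
not $\p$. Since $C_\p\cong R_\p/J_\p$, the kernel vector $y$ deforms to first
order in the direction $\tau$. That is, $Ky'+\tau(K)y=0$ for some $y'\in k^V$.
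Let $O=V\setminus(Y\cup Z)$, and let $\eta$ be the restriction of $y'$ to
$Z\cup O$.

We claim that $\eta\ne0$. Adjoin to $R$ invertible variables for the coordinates
of $y$ on $Y$, and impose $Ky=0$. Solving these equations shows that the
resulting ring is a domain of dimension $|E|-|Z|+c=|E|-2$. Sending the new
variables to $ty$ maps it into $k(t)$, and the map is injective by comparison of
dimensions. So the elements of $\p$ are zero in this ring. If $\eta=0$, then
$ty'$ extends $\tau$ to this ring, and $\tau(\p)=0$. This proves the claim.

The vector $\eta$ vanishes at vertices with legs. With
$\zeta_i(z)=\sum_{u\in Y_i}K_{zu}y_u$, we have
\begin{equation}\label{eq:eta}
\sum_i\zeta_i(z)=0\ \ (z\in Z),\qquad
\sum_z\zeta_i(z)\eta_z=0\ \ (1\le i\le c),\qquad
(K\eta)_v=0\ \ (v\in O).
\end{equation}
For the middle equation, multiply the equations for $y'$ at $v\in Y_i$ by $y_v$
and add them.

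Let $\eta$ have support $Z_*\cup O_*$, with $Z_*\subseteq Z$ and
$O_*\subseteq O$. Let $X$ be the set of neighbors of this support in
$O\setminus O_*$. Let $c_0$ components of $G[O_*]$ have no neighbor in $Z_*$.
These have no perfect matchings, since each carries a vector in the kernel of
its matrix and its variables are independent.

Consider the bipartite adjacency graph between $Z_*$ and the $Y_i$. Call its
components that meet $Z_*$ {\it blocks}, and let there be $b$ of them. Block $j$
consists of a set $Z_j\subseteq Z_*$ and of $n_j$ components $Y_i$. Outside the
blocks, let $\epsilon_0$ of the $Y_i$ be even and $o$ be odd.

On block $j$, the first two sets of equations in (\ref{eq:eta}) say that the
array $\zeta_i(z)\eta_z$ has zero row and column sums. They have rank
$|Z_j|+n_j-1$ in the variables of the edges from these $Y_i$ to $Z_j$. Thus all
our equations for $y$ and $\eta$ together have rank
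\[ (|Y|-c)+(|Z|+\textstyle\sum n_j-b)+(|O_*|+|X|-c_0). \]
We may rescale $y$ and $\eta$ separately, and $|Z|=c+2$. So the height rule
gives
\[ |X|-c_0+\textstyle\sum n_j-|Z_*|\le b-1 . \]

Put $Z^\circ=Z\setminus Z_*$ and $Z'=Z^\circ\cup X$. The $Y_i$ outside the
blocks and the $c_0$ components above are inner components of $G-Z'$. Each block
lies in another inner component, which has at least two vertices. The last
inequality says that
\begin{equation}\label{eq:slack}
|Z'|-(o+c_0)\le b+\epsilon_0+1 .
\end{equation}
By Lemma~\ref{lem:def}, this forces $b+\epsilon_0\ge3$.

Let $h_j$ be the height of $\p$ in the variables of the edges inside the $Y_i$
of block $j$, or between them and $Z_j$. The height rule for $y$ alone gives
$h_j\ge1+|Z_j|-n_j$. On the other hand, the matrix $\zeta_i(z)$ of the block has
rank less than $|Z_j|$. So we may rescale $y$ on the components of the block, in
a family of at least $n_j-|Z_j|+1$ parameters, and keep the equations of the
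block. The height rule for $y$ and $\eta$ then gives $h_j\ge1+n_j-|Z_j|$. But
$\sum h_j+\epsilon_0\le3$. Hence
\[ b+\epsilon_0=3,\qquad h_j=1,\qquad |Z_j|=n_j,\qquad
|Z^\circ|-o=2+\epsilon_0, \]
and the right side of (\ref{eq:slack}) is 4.

If $\epsilon_0=1$, then $Z^\circ$ violates Lemma~\ref{lem:def}(b). If
$\epsilon_0=3$, the corank rule for $Z'$ gives $d\ge2$. If $\epsilon_0=2$, the
component of $G-Z'$ containing the one block is even, by (\ref{eq:slack}) and
Lemma~\ref{lem:def}(b). The restriction of $y$ lies in the kernel of its matrix,
so the corank rule again gives $d\ge2$. Therefore $\epsilon_0=0$ and $b=3$.

Since $h_j=1$, block $j$ contains at most one even $Y_i$. If it contains one,
then $G-(Z^\circ\cup Z_j)$ has this even inner component and at least
$o+n_j-1=|Z^\circ\cup Z_j|-3$ odd ones, which is impossible. So $\p$ is of
type I.

Let $S_j$ be the vertex set of block $j$. The restriction of $y$ shows that
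$P(S_j)\in\p$. A matching that does not close $S_j$ joins a vertex of
$S_j\cap Y$ to $Z^\circ$. As $|Z^\circ|-o=2$, this happens for at most two $j$.
\end{proof}

\begin{lemma}\label{lem:triple}
Let $\p$ be triple. Then $h\in D_\p+\p\Lambda_\p$ and
$f\notin\p^2\Lambda_\p$. If $d=2$, then $\p C_\p=0$. If $d=1$, then
$R_\p/J_\p$ has length at most 2.
\end{lemma}

\begin{proof}
Write $P_j=P(S_j)$. Since $J\subseteq(P_1,P_2,P_3)$ and $J$ has height 3, no
$P_j$ is zero. In the variables inside $S_j$, the prime $\p$ is generated by one
irreducible factor of $P_j$. Choose a variable $x_j$ of this factor, belonging
to an edge $u_jv_j$. As $P_j$ has degree at most one in each variable,
$\partial P_j/\partial x_j\notin\p$. The other edge variables generate a purely
transcendental field $F$, and $R_\p$ is the local ring of $F[x_1,x_2,x_3]$ at a
point $\xi\in F^3$. By Lemma~\ref{lem:types}, $f$ vanishes on no curve in this
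affine space.

Sort the matchings by which $S_j$ they close. Then $f\equiv\sum P_jg_j$ modulo
$\p^2$, where $g_j$ counts the matchings of $G-S_j$ that close neither of the
other two sets. The same sorting shows that, modulo $\p$, the vector $h$ is a
combination of $g_1,g_2,g_3$. Also $\partial f/\partial x_j$ is a unit multiple
of $g_j$ modulo $\p$. This proves the first claim. The second holds because $f$
is affine in $x_1$, and does not vanish on the line through $\xi$ in that
direction.

For the rest we may assume that $\p$ is not simple. (If $d=2$, it is not simple
by Lemma~\ref{lem:normal}.) Let $X$ be the set of the six vertices $u_j,v_j$.
Let $\cU$ be the space of $y\in F^V$ with $(Ky)_v=0$ for all
$v\in(V\cup T)\setminus X$. These equations do not involve $x_1,x_2,x_3$.

We show that $\dim\cU\le2$. Suppose not, let $Y'$ be the support of a generic
vector of $\cU$, and let $Z'=(N(Y')\cup X)\setminus Y'$. Let $c_0$ components of
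$G[Y']$ miss $X$. They have no perfect matchings. The equations have rank
$|Y'|+|Z'|-6-c_0$ and their variables are independent, so the height rule gives
$|Z'|-c_0\le3$. By Lemma~\ref{lem:def}, at most one component meets $X$, and it
is a single vertex.

If none meets $X$, then all three edges $u_jv_j$ lie inside $Z'$, and no
matching contains two of them. So $f$ has total degree at most one in
$x_1,x_2,x_3$, and $\p$ is simple. If one does, say at $u_1$, then a matching
containing $u_2v_2$ or $u_3v_3$ closes $Y'\cup Z'$ and does not contain both.
Thus $f=f_0+(m_2x_2+m_3x_3)f_1$, where the scalars $m_2,m_3$ and the vectors
$f_0,f_1$ are free of $x_2,x_3$. Then $f$ vanishes on a line through $\xi$. Both
cases are contradictions, so $\dim\cU\le2$.

A kernel vector over any $F[x_1,x_2,x_3]$-algebra $A$ is an element $y$ of
$\cU\otimes A$ such that, for each $j$,
\begin{equation}\label{eq:six}
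(x_j-\xi_j)y_{v_j}=(K(\xi)y)_{u_j},\qquad
(x_j-\xi_j)y_{u_j}=(K(\xi)y)_{v_j}.
\end{equation}
In the same way, $C_\p$ is generated by the dual of $\cU$ subject to these six
relations. No nonzero kernel vector at $\xi$ vanishes at both $u_j$ and $v_j$,
or it would remain a kernel vector along a line.

If $d=2$, the right sides of (\ref{eq:six}) vanish on $\cU$. For each $j$, the
coordinates $y_{u_j},y_{v_j}$ then span the dual of $\cU$. So each $x_j-\xi_j$
kills $C_\p$.

If $d=1$, let $A=R_\p/J_\p\cong C_\p$, and let $y^0$ be the kernel vector at
$\xi$. We may assume that each $y^0_{v_j}\ne0$. If $\dim\cU=1$, then
(\ref{eq:six}) gives $A=F$. Otherwise take a basis $y^0,y^1$ of $\cU$. There is
a kernel vector $y=y^0+\sigma y^1$ over $A$, with $\sigma$ in the maximal ideal.
Write $\alpha_j,\beta_j$ for the coordinates of $K(\xi)y^1$ at $u_j,v_j$. Then
(\ref{eq:six}) becomes
\[ x_j-\xi_j=\sigma\alpha_j/y_{v_j},\qquad
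\sigma(\alpha_jy_{u_j}+\beta_jy_{v_j})=0 . \]
So $\sigma$ generates the maximal ideal of $A$, and satisfies three polynomials
over $F$ of degree at most 2. If all three were zero polynomials, the first
equations would parametrize zeros of $f$, and so would be constant in $\sigma$.
Then all $\alpha_j$ and $\beta_j$ would vanish, making $y^1$ a second kernel
vector at $\xi$. Hence one polynomial is nonzero, and $\sigma^2=0$.
\end{proof}

\section{Signs of Matchings}\label{sec:signs}

Let $U$ be a maximal pocket. For $z\neq z'$ in its rim, let $m_{zz'}$ be the
maximal minor of $K[U,N(U)]$ that omits $z$ and $z'$, and let $J_U$ be the ideal
of these minors. Let $f_U\in\Lambda$ count the matchings of $G-U-N(U)$. Then
$\partial_{zz'}f=m_{zz'}f_U$, so $f_U\in\Db$. Put
\[ D^+=D+\sum_URf_U . \]
We shall use a consequence of the Auslander--Buchsbaum formula: the associated
primes of a finitely generated $R$-module of projective dimension at most $i$
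have height at most $i$.

\begin{proposition}\label{prop:pd}
The module $D^+$ has projective dimension at most 2, and
$D^+/D\cong\bigoplus_UR/J_U$.
\end{proposition}

\begin{proof}
We adapt the standard complex for the exterior square of a module~\cite{wey}.
Write $[v]$ for the basis vectors of $R^{V\cup T}$, and put
$\kappa_i=\sum_vK_{iv}[v]$ for $i\in V$. Let $L$ be the complex
\[ \{\text{symmetric tensors in }R^V\otimes R^V\}\longrightarrow
R^V\otimes R^{V\cup T}\longrightarrow
\textstyle\bigwedge^2R^{V\cup T}\oplus R , \]
whose maps are induced by $[i]\otimes[j]\mapsto[i]\otimes\kappa_j$ and
$[i]\otimes[v]\mapsto(\kappa_i\wedge[v],\delta_{iv})$. Map its last term onto
$D$ by $([u]\wedge[v],\lambda)\mapsto\partial_{uv}f+\lambda f$. This factors
through $H_0(L)$, because $\sum_uK_{iu}\partial_{uv}f=\delta_{iv}f$ by row
expansion.

If $\p\not\supseteq J$, the $\kappa_i$ are part of a basis over $R_\p$. In that
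basis one sees that $L_\p$ has no higher homology, and that $H_0(L)_\p$ is free
of rank $1+\binom n2$. By Lemma~\ref{lem:normal} it maps isomorphically onto
$D_\p=\Db_\p$.

Each maximal pocket gives a subcomplex $L^U$, whose terms are the symmetric
tensors on $R^U$, then $R^U\otimes R^{N(U)}$, then $\bigwedge^2R^{N(U)}$. The
minors $m_{zz'}$ define a map $H_0(L^U)\to R$. If $\p\not\supseteq J$, then
$K[U,N(U)]$ has full rank modulo $\p$. So $L^U_\p$ has no higher homology, and
this map is an isomorphism at $\p$.

Add a free generator $\gamma_U$ to the last term of $L$ for each $U$. Embed
$L^U$ in the enlarged complex, sending $[z]\wedge[z']$ to
$[z]\wedge[z']+m_{zz'}\gamma_U$. Let $L^+$ be the quotient by all the $L^U$. By
Lemma~\ref{lem:pockets}, different $L^U$ use different basis elements of $L$, so
$L^+$ is a complex of free modules of length 2. Sending $\gamma_U$ to $f_U$
gives a surjection $H_0(L^+)\to D^+$.

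A prime of height at most 2 does not contain $J$, by Lemma~\ref{lem:types}. At
such a prime, the long exact sequence shows that $L^+$ has no higher homology
and that $H_0(L^+)\to D^+$ is an isomorphism. In particular, the first map of
$L^+$ is injective. Its cokernel has projective dimension at most 1 and contains
$H_1(L^+)$, so $H_1(L^+)=0$. Thus $H_0(L^+)$ has projective dimension at most 2.
The kernel of its map to $D^+$ vanishes at all primes of height at most 2, and
hence is zero. Finally, dividing $H_0(L^+)$ by the image of $H_0(L)$ leaves
$\bigoplus R/J_U$.
\end{proof}

\begin{proposition}\label{prop:poly}
We have $h\in D^+$.
\end{proposition}

\begin{proof}
The module $\Lambda/D^+$ has projective dimension at most 3. So it suffices to
show that $h\in D^+_\p$ for each prime $\p$ of height at most 3. If
$\p\not\supseteq J$, this follows from Lemmas~\ref{lem:normal}
and~\ref{lem:tangent}. Let $\p\supseteq J$, and put $\m=\p R_\p$.

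We first show that, unless $\p$ is simple of type I,
\begin{equation}\label{eq:first}
h\in D_\p+\m\Lambda_\p .
\end{equation}
By Lemmas~\ref{lem:nonsimple} and~\ref{lem:triple}, only simple primes of type
II remain. Let $Y_1,Y_2$ be the even components. A matching that closes neither
of them closes $Y\cup Z$. Thus
\[ f\equiv P(Y_1)g_1+P(Y_2)g_2+\lambda g_3\pmod{\p^2}, \]
where $g_3$ counts the matchings of $G-Y-Z$, and $\lambda$ counts the perfect
matchings of $G[Y\cup Z]$ that close neither $Y_1$ nor $Y_2$. The variables of
$g_3$ are independent modulo $\p$, so either $G-Y-Z$ has no matching or
$\lambda\in\p$. In both cases, $h$ and all the $\partial f/\partial x_e$ are
combinations of $g_1,g_2,g_3$ modulo $\p$. Since $\p$ is simple, the derivatives
span a space of dimension 3. This proves (\ref{eq:first}).

We now use the normal forms of Lemma~\ref{lem:normal}, and number the legs
$1,\dots,n$.

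{\it Case $d=1$.} The ring $R_\p/J_\p$ has length at most 2, so $J_\p$ is
generated by a regular sequence $\phi_1,\phi_2,\phi_3$. After a linear change of
the $e_t$, we have $a=\phi_1e_1+\phi_2e_2+\phi_3e_3$. Now $\Db_\p$ is the sum of
$\Lambda^1$ and the kernel of multiplication by $a$ on $\Lambda^3$. By exactness
of the Koszul complex, taking the coefficient of $e_1e_2e_3$ gives an
isomorphism
\[ \Db_\p/D_\p\cong R_\p/J_\p . \]
If $\p$ has type I, its pocket lies in a maximal pocket $U$, and $J_U\subseteq\p$.
So $D^+_\p/D_\p\neq0$ by Proposition~\ref{prop:pd}. If $\p$ is also simple, then
$D^+_\p=\Db_\p$ and we are done. In all other cases, (\ref{eq:first}) puts the
class of $h$ in $\m/J_\p$. If $\p$ is simple, this is zero. If not, then $\p$
has type I, and $\m/J_\p$ is contained in every nonzero submodule of
$R_\p/J_\p$. So it is contained in $D^+_\p/D_\p$.

{\it Case $d=2$.} By (\ref{eq:first}), it suffices to show that every
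$g\in\Db_\p\cap\m\Lambda_\p$ lies in $D_\p$. By Lemma~\ref{lem:triple} we have
$\alpha\notin\m^2$, so $\m=(\alpha,u,v)$ for some $u,v$. Also $\m C_\p=0$, so
modulo $\alpha$ the columns of the matrix with rows $a_1,a_2$ generate
$(u,v)\oplus(u,v)$. After a linear change of the $e_t$,
\[ a_1\equiv ue_1+ve_2,\qquad a_2\equiv ue_3+ve_4\pmod\alpha . \]
Every element of $\Db_\p$ has the form $g=g_0+g_2+g_4$, with $g_i\in\Lambda^i$
and $\alpha g_4=g_2a_1a_2$, because the generators of $D_\p$ do. Work modulo
$\alpha$, where $g_2a_1a_2=0$, and let $g_{ij}$ be the coefficient of $e_ie_j$.

If $i,j>4$, then $g_{ij}=0$. For $j>4$, the coefficient of $e_j$ in $g_2$ is a
combination of $a_1$ and $a_2$, because $u$ and $v$ are coprime. The remaining
coefficients satisfy
\[ g_{24}u^2+(g_{14}+g_{23})uv+g_{13}v^2=0 . \]
The relations among $u^2,uv,v^2$ are generated by $(v,u,0)$ and $(0,v,u)$, which
come from $a_1e_4$ and $a_1e_3$. After subtracting multiples of these, we are
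left with a combination of $e_1e_2$, $e_3e_4$ and $e_1e_4+e_2e_3$ with
coefficients in $(u,v)$. Multiplying these three elements by $u$ and by $v$
gives
\[ a_1e_2,\quad a_1e_1,\quad a_2e_4,\quad a_2e_3,\quad
a_1e_4+a_2e_2,\quad a_1e_3+a_2e_1 . \]
Hence $g_2\in a_1\Lambda^1+a_2\Lambda^1+\alpha\Lambda^2$. So we can subtract an
element of $D_\p$ from $g$ to make $g_2=0$. Then $g_4=0$, and $g\in D_\p$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:signs}:}
Grade $\Lambda$ by $\mathbb{Z}^V$. Let $\omega(v)$ be the unit vector of a
vertex $v$, and put $\omega(t)=-\omega(v(t))$ for a leg $t$. Give $x_{uv}$ the
degree $\omega(u)+\omega(v)$, and give $e_t$ the degree $-\omega(t)$. Then $f$
and $h$ are homogeneous of degree $(1,\dots,1)$. By
Proposition~\ref{prop:poly},
\[ h=s_0f+\sum_{u,v}B_{uv}\,\partial_{uv}f+\sum_U\lambda_Uf_U \]
with coefficients in $R$, which we may take to be homogeneous. Then $s_0$ is a
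constant, and $B_{uv}$ has degree $\omega(u)+\omega(v)$. So $B_{uv}$ is zero
unless $uv$ is an edge or a leg, and in that case it is $0$ or $K_{uv}$.
Likewise, $\lambda_U$ is a sum of weights of perfect matchings of
$G[U\cup N(U)]$.

Now $K_{uv}\partial_{uv}f$ counts the matchings that contain $uv$. Reverse the
edges and legs with $B_{uv}\ne0$, and let $s_U$ list the coefficients of
$\lambda_U$. Comparing the coefficients of each matching gives
(\ref{eq:signs}).\hfill\rule{2mm}{2mm}

\section{Applications}\label{sec:apps}

\subsection{Well-Connected Graphs}

When no pocket is capped, the sum in (\ref{eq:signs}) is empty, and no
reductions are needed.

\begin{corollary}\label{cor:reduced}
A reduced network with no capped pocket satisfies the condensation relations if
and only if it is Kasteleyn. In particular, if its underlying graph is not
Pfaffian, then it has a cross for every ordering of its legs.
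\end{corollary}

For bipartite graphs we obtain a converse to Kuo's theorem without weights.

\begin{corollary}\label{cor:bip}
Let $G$ be a bipartite network. Suppose that $|N(X)|\ge|X|+2$ for every nonempty
set $X$ of vertices of one color that carries no legs. Then the numbers of
matchings satisfy the four-term relations (\ref{eq:rel}) if and only if $G$ is
Kasteleyn.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:cross}, it is enough to check the hypotheses of
Corollary~\ref{cor:reduced}. Let $V_1,V_2$ be the color classes. Let $Y$ be an
inner component of $G-Z$, and put $\iota=|Y\cap V_1|-|Y\cap V_2|$. Let $o_i$ of
the other odd inner components have a majority in $V_i$. Take $X$ to be the set
of $V_1$-vertices of $Y$ and of the $o_1$ components. If $Y$ meets $V_1$, this
gives $|Z\cap V_2|\ge2+\iota+o_1$.

If $|Y|\ge2$, then similarly $|Z\cap V_1|\ge2-\iota+o_2$, so
$|Z|\ge4+o_1+o_2$. If $Y$ is a single vertex, say in $V_1$, then
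$|Z\cap V_1|\ge o_2$, so $|Z|\ge3+o_1+o_2$. Hence $G$ is reduced. A pocket has
only one color, since otherwise $|N(U)|\ge|U|+4$. So its rim contains no edge.
\end{proof}

The hypothesis holds for a brace with legs at any two vertices of each color.
Thus (\ref{eq:kuo}) holds in a brace exactly when this network is Kasteleyn.
When $abcd$ is a 4-cycle, we recover the theorem of~\cite{gw} that a
non-Pfaffian brace has a cross over each of its 4-cycles.

\subsection{A Grid with an Extra Edge}

The last two steps in the definition of a core cannot be omitted. Take the
$4\times4$ grid graph, with legs at the corners $a=(1,1)$, $b=(1,4)$, $c=(4,4)$
and $d=(4,1)$. A short check shows that it satisfies the hypothesis of
Corollary~\ref{cor:bip}, so it is reduced. It remains reduced when we add an
edge from $(2,2)$ to $(4,4)$. By counting colors, the new edge changes only
$W_{bd}$, and $W_{ac}$ is still zero. So the condensation relation still holds.

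However, the new network is not Kasteleyn. Two matchings that differ by one
cycle have the same sign exactly when an odd number of its edges point each way
around it. The four unit squares at $(2,2)$ are such cycles, so each would have
an odd number of clockwise edges. The 8-cycle surrounding $(2,2)$ would then
have an even number. But this 8-cycle is also the difference of two matchings,
which use the new edge and the legs $b$ and $d$.

Here the six vertices without legs that have the color of $b$ form a pocket, and
the new edge caps it. Such an edge may be placed anywhere in the rim without
affecting condensation. Steps 2 and 3 move it to a place where a consistent sign
exists.

\end{document}
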